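\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rb}{\overline\rho}
\newcommand{\ob}{\overline\omega}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}

\title[Lifting $N$-dimensional Galois representations]{A short proof of the lifting theorem for $N$-dimensional Galois representations with large image}
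\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F80}

\begin{abstract}
Let $F$ be a number field, $k$ a finite field of characteristic $\ell$, and $N\geq 3$. Manoharmayum proved that a representation $\rb:G_F\to GL_N(k)$ whose image contains $SL_N(k)$ has a smooth global deformation ring, and hence a finitely ramified lift to $W(k)$, under hypotheses at $\ell$ and $\infty$ and for $\ell>N^{3[F:\Q]N}$. We give a short proof, which only requires $\ell>N^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field and $k$ a finite field of characteristic $\ell$, with Witt ring $W$. Does a continuous representation $\rb:G_F\to GL_N(k)$ come from a finitely ramified representation over $W$? For $N=2$, Ramakrishna \cite{R1,R2} constructed such lifts by allowing ramification at auxiliary primes. Manoharmayum \cite{M} treated $N\geq 3$ when $\ell$ and the image of $\rb$ are large. The purpose of this article is to give a simpler proof of the main theorem of \cite{M}, in the following stronger form. We write $\ad^0\rb$ for the trace zero matrices, on which $G_F$ acts by conjugation through $\rb$.

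\begin{mainthm}
Let $N\geq 3$ and $\ell>N^2$. Let $\rb:G_F\to GL_N(k)$ be a continuous representation and $\chi:G_F\to W^\times$ a continuous lift of $\det\rb$. Suppose that
\begin{enumerate}
\item $\rb(G_F)\supseteq SL_N(k)$;
\item $F$ contains no primitive $\ell$-th root of unity;
\item $H^0(F_v,\ad^0\rb(1))=0$ for all $v\mid\ell$.
\end{enumerate}
Then $\rb$ has a global deformation condition with determinant $\chi$ whose universal deformation ring is $W[[T_1,\dots,T_d]]$, where
\[
d=\sum_{v\mid\infty}\Bigl([F_v:\R](N^2-1)-\dim H^0(F_v,\ad^0\rb)\Bigr).
\]
Consequently $\rb$ has a continuous lift $G_F\to GL_N(W)$ with determinant $\chi$ which ramifies at only finitely many primes.
\end{mainthm}

In \cite{M} it is assumed that $\ell>N^{3[F:\Q]N}$ and, in place of (2), that $\rb$ is not totally even; the conclusion is that there are at least $N-2$ variables. That statement follows at once. If $\rb$ is not totally even, then at some real place complex conjugation has the eigenvalue $1$ with multiplicity $m$, where $0<m<N$. The existence of a real place gives (2). This place contributes $2m(N-m)\geq 2(N-1)$ to $d$, and no place contributes negatively.

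The plan of the proof is Ramakrishna's, as formulated by Taylor \cite{T}: choose smooth local conditions of the right dimension, then change them at auxiliary primes until the dual Selmer group vanishes. Besides \cite{M}, this plan has been carried out in higher rank by Hamblen \cite{H}, Clozel, Harris and Taylor \cite[\S2.6]{CHT} and Patrikis \cite{P}. The shortest earlier route to the theorem that we know combines the global argument of \cite{P} with the minimally ramified conditions of \cite[\S2.4.4]{CHT}. We simplify both halves.

The larger saving is local. At primes not dividing $\ell$, the construction in \cite{M} passes through direct sums, tame representations, tensor products and induction. The one in \cite{CHT} uses Clifford theory: one enlarges $k$, decomposes $\rb$ under the prime-to-$\ell$ part of inertia, extends each constituent to its stabiliser, and induces. For $\ell>N^2$ none of this is needed. A count of degrees shows that inertia acts through a \emph{direct} product $\Delta\times\Z_\ell$ with $\ell\nmid|\Delta|$, and then a single Jordan decomposition over $k$ gives the deformation condition.

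On the global side, we do not prove that the fields cut out by cohomology classes are linearly disjoint. It is enough to know that two cosets of subgroups of index at least $\ell$ cannot cover a group. This, together with auxiliary primes that involve only two eigenvalues of Frobenius, is why (2) is all we need to assume about $F$. The one vanishing statement required for the cohomology of $SL_N(k)$ is proved directly. Thus, beyond textbook algebra and algebraic number theory, we quote only Tate's duality theorems, their standard numerical consequences, and the representability of deformation functors.

Several ingredients are borrowed. The conditions in Theorem~\ref{local} are the minimally ramified ones of \cite{CHT}, where no bound $\ell>N^2$ is imposed; what we offer is a quicker construction. Deducing smoothness from a lift of inertia with smooth centraliser is the point of view of Booher, Cotner and Tang \cite{BCT}. Lemma~\ref{commute} is a weak form of results going back to Hall and Higman \cite{HH}, proved here by the degree count familiar from Minkowski's bound. The coset argument is that of Mazur and Rubin \cite[\S3.6]{MR}, and the condition at auxiliary primes is Ramakrishna's, in the form given in \cite[\S2.4]{CHT}.

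Lifts are now known to exist far more generally, by work of Fakhruddin, Khare and Patrikis \cite{FKP} and a recent preprint of Luo \cite{L}. Those proofs are much longer. In general they enlarge the coefficient ring, and they do not aim at a smooth deformation ring.

\begin{notation}
The hypotheses of the Main Theorem are in force throughout; note that $\ell\geq 11$. Put $M=\ad^0\rb$, and let $\ob$ be the mod $\ell$ cyclotomic character. The matrix units are denoted by $E_{ij}$. Representations and cocycles are continuous, and dimensions are taken over $k$. The letters $A,B,C$ stand for Artinian local $W$-algebras with residue field $k$, and $k[\epsilon]$ is the ring of dual numbers. A surjection $A\to B$ is \emph{small} if its kernel has length one.

We set $G_1=\ker\ob\cap\ker\det\rb$ and $G_0=\ker\ob\cap\ker\rb$. The group $G_1$ contains all commutators and $SL_N(k)$ is perfect, so $\rb$ identifies $G_1/G_0$ with $SL_N(k)$. In particular $H^0(F,M)=H^0(F,M(1))=0$.
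\end{notation}

\section{Preliminaries}

This section collects the standard material that we use.

\subsection{Deformation conditions}

Let $\Pi$ be $G_F$ or a decomposition group. As in \cite[\S23]{Maz} and \cite[\S2.1]{M}, a \emph{deformation condition} for $\rb|_\Pi$ is a class $\cD$ of representations $\Pi\to GL_N(A)$, for varying $A$, with the following properties.
\begin{itemize}
\item[(DC0)] It contains $\rb|_\Pi$, and every member reduces to a conjugate of $\rb|_\Pi$.
\item[(DC1)] It is stable under conjugation and under maps $A\to B$.
\item[(DC2)] If $B\to C$ is small, a representation over $A\times_CB$ lies in $\cD$ whenever its projections to $A$ and $B$ do.
\end{itemize}
A representation over a complete Noetherian local $W$-algebra with residue field $k$ belongs to $\cD$ if all its Artinian quotients do. All members of our conditions will have determinant $\chi$. We call $\cD$ \emph{smooth} if its members lift, within $\cD$, along every small surjection.

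The tangent space $T\cD\subseteq H^1(\Pi,M)$ consists of the classes of cocycles $c$ with $(1+\epsilon c)\rb\in\cD$. Let $A\to B$ be small with kernel $(e)$, and let $\rho\in\cD$ be a lift of $\rb|_\Pi$ to $A$. Then
\begin{equation}\label{twist}
(1+ec)\rho\in\cD\quad\text{whenever } [c]\in T\cD .
\end{equation}
To see this, apply (DC2) to $A\times_kk[\epsilon]$ and then (DC1) to $(a,\bar a+b\epsilon)\mapsto a+be$.

\subsection{Global deformations and duality}

A \emph{global deformation condition} $\cD=\{\cD_v\}$ is given by a condition at each place $v$, such that for almost all $v$ the class $\cD_v$ consists of the unramified deformations with determinant $\chi$. Let $\Sigma=\Sigma(\cD)$ consist of the remaining places together with those dividing $\ell\infty$. Write $G_\Sigma$ for the Galois group of the maximal extension of $F$ unramified outside $\Sigma$.

Since $\rb$ is absolutely irreducible, its deformations of type $\cD$ have a universal ring $R_\cD$ \cite{Maz}. The tangent space of this ring is
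\[
\Sel(\cD)=\{\phi\in H^1(F,M):\phi_v\in T\cD_v\text{ for all }v\}.
\]
If $\cD$ is smooth, then $R_\cD$ is a power series ring over $W$ in $\dim\Sel(\cD)$ variables.

We use the following facts from \cite[Chapters VII and VIII]{NSW}. At infinite places $H^1$ and $H^2$ vanish, as $\ell$ is odd. At a finite place $v$, let $V$ be a finite $k[G_{F_v}]$-module and $V^*=\Hom_k(V,k(1))$. Cup product gives a perfect pairing $\langle\ ,\ \rangle$ between $H^i(F_v,V)$ and $H^{2-i}(F_v,V^*)$. If $v\nmid\ell$, the unramified subspaces $H^1_\nr(F_v,V)$ and $H^1_\nr(F_v,V^*)$ are exact annihilators, and $\dim H^1_\nr(F_v,V)=\dim H^0(F_v,V)$. If $v\mid\ell$, then
\begin{equation}\label{euler}
\dim H^1(F_v,V)-\dim H^0(F_v,V)-\dim H^2(F_v,V)=[F_v:\Q_\ell]\dim V .
\end{equation}

The trace form identifies $M^*$ with $M(1)$. Global classes $\phi\in H^1(F,M)$ and $\psi\in H^1(F,M(1))$ satisfy the reciprocity law $\sum_v\langle\phi_v,\psi_v\rangle=0$. The \emph{dual Selmer group} is
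\[
\Sel^*(\cD)=\{\psi\in H^1(F,M(1)):\psi_v\perp T\cD_v\text{ for all }v\}.
\]
It is finite, and Wiles' formula reads
\begin{equation}\label{wiles}
\dim\Sel(\cD)-\dim\Sel^*(\cD)=\delta(\cD):=\sum_v\bigl(\dim T\cD_v-\dim H^0(F_v,M)\bigr).
\end{equation}
Finally, Poitou--Tate duality gives an exact sequence
\begin{multline}\label{PT}
H^1(G_\Sigma,M)\to\bigoplus_{v\in\Sigma}H^1(F_v,M)/T\cD_v\to\Sel^*(\cD)^\vee\\
\to H^2(G_\Sigma,M)\to\bigoplus_{v\in\Sigma}H^2(F_v,M).
\end{multline}

\begin{proposition}[{cf.\ \cite[Lemma 1.1]{T}}]\label{smooth}
If every $\cD_v$ is smooth and $\Sel^*(\cD)=0$, then $R_\cD$ is a power series ring over $W$ in $\delta(\cD)$ variables.
\end{proposition}

\begin{proof}
The first map in \eqref{PT} is onto and the last is injective. Let $A\to B$ be small with kernel $(e)$, and let $\rho_B$ be a lift of $\rb$ of type $\cD$. For $v\in\Sigma$ choose $\rho_v\in\cD_v$ over $A$ lifting $\rho_B|_{G_{F_v}}$. The obstruction in $H^2(G_\Sigma,M)$ to lifting $\rho_B$ with determinant $\chi$ vanishes locally, so such a lift $\rho:G_\Sigma\to GL_N(A)$ exists. Write $\rho_v=(1+ec_v)\rho|_{G_{F_v}}$, and choose a cocycle $c$ on $G_\Sigma$ with $[c|_{G_{F_v}}-c_v]\in T\cD_v$ for all $v\in\Sigma$. By \eqref{twist}, $(1+ec)\rho$ is of type $\cD$. So $\cD$ is smooth, and \eqref{wiles} counts the variables.
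\end{proof}

\section{Galois cohomology}

Here we find primes which detect two given cohomology classes at once. The first lemma is well known; see \cite{CPS} for much more general vanishing theorems.

\begin{lemma}\label{SL}
The $k[SL_N(k)]$-module $M$ is irreducible, and $H^1(SL_N(k),M)=0$.
\end{lemma}

\begin{proof}
For $u=1+E_{ij}$ with $i\neq j$ we have $uXu^{-1}-u^{-1}Xu=2[E_{ij},X]$. A submodule of $M$ is therefore an ideal of $\mathfrak{sl}_N(k)$, and this Lie algebra is simple because $\ell\nmid 2N$.

Let $c$ be a cocycle and consider the homomorphism $\theta(g)=(1+\epsilon c(g))g$. The monomial matrices in $SL_N(k)$ form a group of order prime to $\ell$. Changing $c$ by a coboundary, we may assume that $\theta(h)=h$ for monomial $h$.

Let $u=1+E_{12}$. Since $(\theta(u)-1)^4=0$, the truncated series for $\log$ and $\exp$ apply, and we put $Y=\log\theta(u)$. The matrix $h=\diag(2,\frac12,1,\dots,1)$ satisfies $huh^{-1}=u^4$, so $hYh^{-1}=4Y$. Conjugation by $h$ multiplies each $E_{ij}\neq E_{12}$ by $2$, $1$, $\frac12$ or $\frac14$, and none of these equals $4$, as $\ell\geq 11$. Hence $Y=aE_{12}$ and $\theta(u)=1+aE_{12}$ with $a\in 1+\epsilon k$.

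Since $N\geq 3$, conjugation by monomial matrices now gives $\theta(1+xE_{ij})=1+axE_{ij}$ for all $x\in k$ and $i\neq j$. The commutator of $1+E_{12}$ and $1+E_{23}$ is $1+E_{13}$, so $a^2=a$ and $a=1$. Thus $c$ vanishes on a set of generators.
\end{proof}

\begin{definition}
A finite prime $w\nmid\ell$ of norm $q$ is \emph{special} if $\rb$ is unramified at $w$ and, for a suitable choice of decomposition group (which we then fix),
\[
\rb(\Frob_w)=\diag(a_1,\dots,a_N),\qquad a_1=qa_2,
\]
where each of $a_1$ and $a_2$ occurs only once on the diagonal.
\end{definition}

\begin{proposition}\label{primes}
Let $\phi$ and $\psi$ be cocycles representing non-zero classes in $H^1(F,M)$ and $H^1(F,M(1))$. There are infinitely many special primes $w$ at which $\phi$ and $\psi$ are unramified and
\[
\phi(\Frob_w)_{11}\neq\phi(\Frob_w)_{22},\qquad \psi(\Frob_w)_{21}\neq 0 .
\]
\end{proposition}

\begin{proof}
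By hypothesis (2) there is $g\in G_F$ with $b:=\ob(g)\neq 1$. Put $D=\det\rb(g)$. Since $|k^\times|>8$, we can choose $a\in k^\times$ with $a\notin\{1,b^{-1}\}$ and $a^3\notin\{Db^{-1},Db^{-2}\}$. After multiplying $g$ by an element of $G_1$ we have
\[
\rb(g)=\diag(ba,\ a,\ Db^{-1}a^{-2},\ 1,\dots,1),
\]
and each of the first two entries occurs only once.

The index of $G_1$ in $G_F$ is prime to $\ell$, and $H^1(G_1/G_0,M)=0$ by Lemma~\ref{SL}. So $\phi$ and $\psi$ restrict to non-zero $G_1$-equivariant homomorphisms $G_0\to M$. By irreducibility, the image of each spans $M$ over $k$. Hence $\phi_{11}-\phi_{22}$ and $\psi_{21}$ are non-zero homomorphisms $G_0\to k$.

For $h\in G_0$ we have $\phi(hg)=\phi(h)+\phi(g)$, and likewise for $\psi$. Each of the equations
\[
\phi(hg)_{11}=\phi(hg)_{22},\qquad \psi(hg)_{21}=0
\]
therefore holds on at most one coset of an open subgroup of $G_0$ of index at least $\ell$. As $\ell>2$, some $h\in G_0$ satisfies neither. Now apply the Chebotarev density theorem to $hg$, in a finite quotient of $G_F$ through which $\rb$, $\ob$, $\phi$ and $\psi$ all factor.
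\end{proof}

\section{Local deformation conditions}

Fix a finite prime $v\nmid\ell$ of norm $q$. Let $I\subset G_{F_v}$ be the inertia group and $\sigma$ a lift of Frobenius, so that $G_{F_v}=I\rtimes\sigma^{\widehat\Z}$. We have $I=P\rtimes\tau^{\Z_\ell}$, where $P$ is normal in $G_{F_v}$ and has pro-order prime to $\ell$, and $\sigma\tau\sigma^{-1}\equiv\tau^q$ modulo $P$. The main result of this section is the following.

\begin{theorem}\label{local}
There is a smooth deformation condition $\cD_v$ with determinant $\chi$ such that $T\cD_v=H^1_\nr(F_v,M)$. If $\rb$ is unramified at $v$, it is the unramified condition.
\end{theorem}

\subsection{Lifting the action of inertia}

Let $\Delta$ be a finite group of order prime to $\ell$. Every finite $k[\Delta]$-module is semisimple and is the reduction of a $W[\Delta]$-lattice, which is unique up to isomorphism \cite[\S\S14.4, 15.5]{S}. By averaging over $\Delta$, the formation of $\Hom_\Delta$ between lattices commutes with every base change $W\to A$.

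\begin{lemma}\label{commute}
Let $\Delta\subset GL_N(k)$ be a subgroup of order prime to $\ell$. If $u\in GL_N(k)$ has $\ell$-power order and normalises $\Delta$, then $u$ centralises $\Delta$.
\end{lemma}

\begin{proof}
Lift the inclusion to $s:\Delta\to GL_N(W)$. By uniqueness of lifts there is $U\in GL_N(W)$ with $Us(x)U^{-1}=s(uxu^{-1})$ for all $x\in\Delta$. Let $K=W[1/\ell]$. Conjugation by $U$ is an automorphism of $\ell$-power order of the $K$-span of $s(\Delta)$. This space has dimension at most $N^2$ over $K$, and the identity matrix is a fixed vector in it. A non-trivial root of unity of $\ell$-power order has degree at least $\ell-1$ over $K$, since $K/\Q_\ell$ is unramified. As $\ell-1>N^2-1$, no such root is an eigenvalue. So the automorphism is trivial, and $uxu^{-1}=x$ for all $x\in\Delta$.
\end{proof}

\begin{lemma}\label{inertia}
There is a lift $r:I\to GL_N(W)$ of $\rb|_I$ with determinant $\chi|_I$, trivial if $\rb|_I$ is trivial, with the following property. For $g\in G_{F_v}$ put
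\[
X_g(A)=\{Z\in GL_N(A): Zr(x)Z^{-1}=r(gxg^{-1})\text{ for all }x\in I\}.
\]
Then $X_g(A)\to X_g(B)$ is onto for every surjection $A\to B$.
\end{lemma}

\begin{proof}
Let $\Delta=\rb(P)$. By Lemma~\ref{commute}, $I/(P\cap\ker\rb)=\Delta\times\tau^{\Z_\ell}$. By a \emph{block} we mean a representation of this group of the form
\[
Q[t]/(t^i)=Q\otimes_WW[t]/(t^i),
\]
where $Q$ is a $W[\Delta]$-lattice and $\tau$ acts as $1+t$.

The nilpotent operator $n=\rb(\tau)-1$ commutes with $\Delta$. For each $i\geq 1$ choose a $\Delta$-stable complement $\overline Q_i$ to $\ker n^{i-1}+n\ker n^{i+1}$ in $\ker n^i$. As in the usual construction of a Jordan basis, the map
\[
\bigoplus_i\overline Q_i[t]/(t^i)\longrightarrow k^N,\qquad yt^j\longmapsto n^jy,
\]
is an isomorphism. Lifting each $\overline Q_i$ to a lattice gives a lift $r$ of $\rb|_I$ which is a sum of blocks. The character $\det r$ has finite order, and so does $\chi|_I$ by local class field theory. Their reductions agree and the roots of unity in $W$ inject into $k^\times$, so $\det r=\chi|_I$.

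Conjugation by $g$ preserves both factors of $\Delta\times\tau^{\Z_\ell}$, since their orders are coprime. It sends $\tau$ to $\tau^a$ for some $a\in\Z_\ell^\times$, and $t\mapsto(1+t)^a-1$ is an automorphism of $W[t]/(t^i)$. Hence $x\mapsto r(gxg^{-1})$ is also a sum of blocks.

Over $A$, a homomorphism from $Q[t]/(t^i)$ to $Q'[t]/(t^j)$ is the same as a $\Delta$-map from $Q$ to the part of the target killed by $t^i$. These homomorphisms form the module
\[
\Hom_{W[\Delta]}(Q,Q')\otimes_W\bigl(t^{\max(j-i,0)}A[t]/t^jA[t]\bigr).
\]
So homomorphisms between sums of blocks lift from $B$ to $A$. Any lift of an invertible matrix is invertible, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{local}}

Let $\cD_v$ consist of those $\rho:G_{F_v}\to GL_N(A)$ which reduce to a conjugate of $\rb|_{G_{F_v}}$, have determinant $\chi$, and are such that $\rho|_I$ is conjugate to $r$ over $A$. If $r$ is trivial, this is the unramified condition.

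Properties (DC0) and (DC1) are clear. For (DC2), let the two projections of $\rho|_I$ be $Y_ArY_A^{-1}$ and $Y_BrY_B^{-1}$. Over $C$ the matrix $Y_B^{-1}Y_A$ lies in $X_1(C)$, so it lifts to some $Z\in X_1(B)$. Then $(Y_A,Y_BZ)\in GL_N(A\times_CB)$ conjugates $r$ to $\rho|_I$.

For smoothness, let $A\to B$ be small with kernel $J$, and let $\rho\in\cD_v$ be defined over $B$. Conjugating, we may assume that $\rho|_I=r$. Then $\rho(\sigma)\in X_\sigma(B)$ lifts to some $Z\in X_\sigma(A)$. Since $\ell\nmid N$, we can scale $Z$ by an element of $1+J$ so that $\det Z=\chi(\sigma)$. Now $r$ and $\sigma\mapsto Z$ define a representation of $I\rtimes\sigma^{\widehat\Z}$ which lifts $\rho$ and lies in $\cD_v$.

Finally, a matrix conjugating $\rb|_I$ to $(1+\epsilon c)\rb|_I$ has the form $(1+\epsilon Y)Z$ with $Z\in X_1(k)$. So one exists exactly when $c|_I$ is the coboundary of some matrix, which may be taken to have trace zero because $\ell\nmid N$. Thus $T\cD_v=H^1_\nr(F_v,M)$. \qed

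\subsection{Deformations at special primes}

Suppose now that $v=w$ is special. The group $H^1_\nr(F_w,M)=M/(\sigma-1)M$ carries the well-defined non-zero linear form
\[
\alpha(c)=c(\sigma)_{11}-c(\sigma)_{22}.
\]
The line $kE_{12}\subset M$ is isomorphic to $k(1)$. Let $\xi\in H^1(F_w,M)$ be the class of the $kE_{12}$-valued cocycle on $G_{F_w}/P$ given by $\sigma\mapsto 0$ and $\tau\mapsto E_{12}$. It is ramified.

\begin{proposition}\label{special}
There is a smooth deformation condition $\cS_w$ with determinant $\chi$ such that $T\cS_w=\ker\alpha\oplus k\xi$. In particular $\dim T\cS_w=\dim H^0(F_w,M)$.
\end{proposition}

\begin{proof}
Let $\rho:G_{F_w}\to GL_N(A)$ reduce to a conjugate of $\rb|_{G_{F_w}}$. Then $\rho(I)$ is an $\ell$-group, so $\rho$ is trivial on $P$. By Hensel's lemma, $a_1$ and $a_2$ lift uniquely to roots $\lambda_1,\lambda_2$ of the characteristic polynomial of $\rho(\sigma)$. Let $e_1,e_2$ be the corresponding rank one projectors. These data are compatible with conjugation and with change of $A$. Therefore the equations
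\[
\det\rho=\chi,\qquad\lambda_1=q\lambda_2,\qquad\rho(\tau)-1=e_1(\rho(\tau)-1)e_2
\]
define a deformation condition $\cS_w$.

If $\rho\in\cS_w$ lifts $\rb|_{G_{F_w}}$, we can lift the standard basis of $k^N$ to a basis adapted to $e_1$, $e_2$ and $1-e_1-e_2$. In this basis
\[
\rho(\sigma)=\begin{pmatrix}q\lambda&&\\&\lambda&\\&&Y\end{pmatrix},\qquad\rho(\tau)=1+xE_{12}.
\]
Here $\lambda$, $Y$, $x$ lift $a_2$, $\diag(a_3,\dots,a_N)$, $0$, and $q\lambda^2\det Y=\chi(\sigma)$. Conversely, any such matrices satisfy $\rho(\sigma)\rho(\tau)\rho(\sigma)^{-1}=\rho(\tau)^q$ and define a member of $\cS_w$; note that $\chi$ is unramified at $w$ by Lemma~\ref{inertia}. To lift $\rho$, lift $\lambda$, $Y$, $x$ arbitrarily and scale one row of $Y$ to correct the determinant. So $\cS_w$ is smooth.

Taking $A=k[\epsilon]$, we see that $T\cS_w$ is spanned by $\xi$ and the unramified cocycles $c$ with $c(\sigma)$ block diagonal and $\alpha(c)=0$. The latter represent all of $\ker\alpha$, because every $E_{ij}$ outside the blocks has $a_i\neq a_j$ and so lies in $(\sigma-1)M$.
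\end{proof}

\section{Global deformation conditions with trivial dual Selmer group}

\begin{proposition}\label{kill}
Let $\cD$ be a global deformation condition with $\delta(\cD)\geq 0$. After replacing $\cD_w$ by $\cS_w$ at finitely many special primes $w\notin\Sigma(\cD)$, one obtains a condition with the same value of $\delta$ and with trivial dual Selmer group.
\end{proposition}

\begin{proof}
Such replacements preserve $\delta$ by Proposition~\ref{special}. By induction, it suffices to show that if $0\neq\psi\in\Sel^*(\cD)$, then one replacement makes the dual Selmer group smaller. By \eqref{wiles} there is a non-zero $\phi\in\Sel(\cD)$. Choose $w\notin\Sigma(\cD)$ for $\phi$ and $\psi$ as in Proposition~\ref{primes}, and let $\cD'$ be the result of the replacement at $w$.

Let $\psi'\in\Sel^*(\cD')$. Then $\langle\phi_v,\psi'_v\rangle=0$ for all $v\neq w$, and so also for $v=w$ by reciprocity. Thus $\psi'_w$ is orthogonal to both $\phi_w$ and $\ker\alpha$. These span $H^1_\nr(F_w,M)=T\cD_w$, because $\alpha(\phi_w)\neq 0$. Hence $\Sel^*(\cD')\subseteq\Sel^*(\cD)$.

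It remains to show that $\psi\notin\Sel^*(\cD')$. The class $\xi$ is the image of a ramified class $\xi_0\in H^1(F_w,k(1))$ under the inclusion $k(1)=kE_{12}\subset M$. The dual of this inclusion is the map $M(1)\to k$ given by $X\mapsto X_{21}$. By the choice of $w$, the class $(\psi_w)_{21}$ spans the line $H^1_\nr(F_w,k)$, whose annihilator is $H^1_\nr(F_w,k(1))$. Therefore $\langle\xi,\psi_w\rangle=\langle\xi_0,(\psi_w)_{21}\rangle\neq 0$. Since $\xi\in T\cS_w$, we are done.
\end{proof}

\section{Lifting to characteristic zero}

\begin{proof}[Proof of the Main Theorem]
For $v\nmid\ell\infty$, let $\cD_v$ be the condition of Theorem~\ref{local}. These conditions are smooth, almost all of them are unramified, and each contributes $0$ to $\delta(\cD)$.

For $v\mid\ell\infty$, impose only that the determinant be $\chi$. This condition is smooth because $H^2(F_v,M)=0$; for $v\mid\ell$ the vanishing follows from hypothesis (3) and local duality. By \eqref{euler}, the primes above $\ell$ contribute $[F:\Q](N^2-1)$ to $\delta(\cD)$ in total. Each infinite place contributes $-\dim H^0(F_v,M)$. Hence $\delta(\cD)=d\geq 0$.

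Proposition~\ref{kill} now gives a global condition $\cD'$ with smooth local components, with $\delta(\cD')=d$ and with $\Sel^*(\cD')=0$. By Proposition~\ref{smooth},
\[
R_{\cD'}\cong W[[T_1,\dots,T_d]].
\]
Setting $T_1=\dots=T_d=0$ in the universal deformation gives a lift of $\rb$ to $GL_N(W)$ which has determinant $\chi$ and is unramified outside $\Sigma(\cD')$.
\end{proof}

\end{document}
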